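# A short proof of the characterization of cop-win graphs with a fast robber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Chepoi, Nisse and Vaxès proved that a cop of speed $s'$ catches a robber of speed $s\ge s'$ on a finite graph if and only if the graph is $(s,s')$-dismantlable. We give a short, self-contained proof for all finite or infinite speeds $s'\le s$. Both implications follow from one lemma about a path, which yields an explicit strategy for whichever player wins.

## 1. The theorem

Let $G=(V,E)$ be a finite graph with $n\ge1$ vertices, and let $s,s'\in\mathbb N\cup\{\infty\}$ with $s'\le s$. The cop chooses a vertex, and then the robber chooses one. They then move alternately, the cop first. The cop moves along a path of length at most $s'$. The robber moves along a path of length at most $s$ that avoids the cop's vertex. Paths of length $0$ are allowed, so either player may pass. The cop wins if the two players ever occupy the same vertex.

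Write $N_t(v,H)$ for the set of vertices joined to $v$ by a path of length at most $t$ in a graph $H$. For distinct vertices $u,v$ of a set $X\subseteq V$, say that $u$ *dominates $v$ in $X$* if

$$N_s(v,G-u)\cap X\subseteq N_{s'}(u,G).$$

The paths in this definition may leave $X$. The graph $G$ is *$(s,s')$-dismantlable* if its vertices can be ordered $v_1,\dots,v_n$ so that each $v_i$ with $i<n$ is dominated in $\{v_i,\dots,v_n\}$.

**Theorem** (Chalopin, Chepoi, Nisse and Vaxès [3, Theorem 1]). *The cop has a winning strategy if and only if $G$ is $(s,s')$-dismantlable.*

## 2. Previous work and what is new

The case $s=s'=1$ is due to Nowakowski and Winkler [7] and Quilliot [9], and it has several short proofs. Deleting dominated vertices one at a time gives a sequence of retractions, and the images of a player under them are called his *shadows*. On a dismantlable graph, the cop wins by following successive shadows of the robber; see Clarke and Nowakowski [5] and Lehner [6]. On any other graph, the robber wins by evading the cop's last shadow. This is the standard retract argument, as in Berarducci and Intrigila [1]. Offner and Ojakian [8] prove the classical theorem using explicit shadow strategies for both players.

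For general speeds, the only proof I know is the original one in [3]. The later paper [4], which relates the game to Gromov hyperbolicity, quotes the theorem without reproving it. The general characterizations of Bonato and MacGillivray [2] concern pairs of positions and do not give an ordering of $V$.

The difficulty for $s>s'$ is that the cop is also an obstacle. The shadow of a legal robber move need not be legal, and a path that avoids the cop's shadow need not avoid the cop. The proof in [3] uses induction over auxiliary games in which the players may stop only in a subset of $V$. For sufficiency, it modifies a positional strategy, reroutes the robber's whole trajectory, and analyses the ways in which the simulated robber can be caught. For necessity, it finds a dominated vertex from a longest play and builds a strategy with one bit of memory for the smaller game. It then removes the memory using positional determinacy of parity games.

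**What is new** here is the lemma in Section 3, together with its use in both directions. It shows that the two classical shadow strategies work for all speeds. Applied to the robber's shadow, it says that the cop's intended move is legal. Applied to the cop's shadow, it says that the robber's intended move is legal. The proof needs no auxiliary games, transformations of strategies, rerouted trajectories or determinacy theorem, and it relies on no outside result.

Observation (1) below, and the idea of asking whether a path contains the dominating vertex, already appear in [3].

## 3. The proof

Call a path *short* if its length is at most $s$. Write $a\sim b$ if $a$ and $b$ are joined by a path of length at most $s'$. This relation is reflexive and symmetric. Subpaths of short paths are short, so $u$ dominates $v$ in $X$ exactly when the following holds:

> **(D)** If $b\in X$ and $v$ lie on a common short path that avoids $u$, then $u\sim b$.

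Starting from $X_0=V$, delete dominated vertices, in any order, for as long as possible. This gives sets $X_i=X_{i-1}\setminus\{v_i\}$ for $1\le i\le k$, where $v_i$ is dominated in $X_{i-1}$ by some $u_i$, and no vertex is dominated in $X_k$.

We show that the cop wins if $|X_k|=1$ and that the robber wins if $|X_k|\ge2$. This proves the theorem, since $G$ is dismantlable exactly when some such sequence ends with $|X_k|=1$.

### Shadows

Let $\varphi_i:X_{i-1}\to X_i$ send $v_i$ to $u_i$ and fix every other vertex. Put $f_0=\mathrm{id}_V$ and $f_i=\varphi_i\circ f_{i-1}$. Thus $f_i$ maps $V$ to $X_i$ and fixes each vertex of $X_i$.

For $a,b\in X_{i-1}$,

$$a\sim b\quad\Longrightarrow\quad\varphi_i(a)\sim b.\tag{1}$$

Only the case $a=v_i$ needs proof. Take a path of length at most $s'\le s$ from $v_i$ to $b$. If it contains $u_i$, a subpath shows that $u_i\sim b$. If it does not, (D) shows the same.

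Applying (1) to each of the two vertices in turn, we see that $\varphi_i$ preserves $\sim$. Hence so does every $f_i$.

**Lemma.** *Let $0\le i\le k$, and let $x$ and $y$ lie on a short path $P$ that avoids $f_i(x)$. Then $i\ge1$, and*

$$f_i(x)\sim f_{i-1}(y)\qquad\text{and}\qquad f_i(x)\sim f_i(y).$$

*Proof.* We have $i\ge1$ because $f_0(x)=x\in P$. Use induction on $i$. Put $a=f_{i-1}(x)$ and $b=f_{i-1}(y)$. It suffices to prove $\varphi_i(a)\sim b$, since (1) then gives $\varphi_i(a)\sim\varphi_i(b)$.

If $P$ avoids $a$ or $b$, then $a\sim b$ by the induction hypothesis, applied to $(x,y)$ or $(y,x)$ respectively. So $\varphi_i(a)\sim b$ by (1).

Otherwise $P$ contains $a$ and $b$ but not $\varphi_i(a)$. Then $a=v_i$ and $\varphi_i(a)=u_i$, so $\varphi_i(a)\sim b$ by (D). ∎

### If $|X_k|=1$, the cop wins

The cop starts at the vertex of $X_k$. This vertex is $f_k(r)$, whichever starting vertex $r$ the robber chooses. For the cop's first move, regard the robber as having just passed.

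Suppose that the cop is at $f_i(r)$ and the robber, not yet caught, moves from $r$ to $r'$. His path is short and avoids $f_i(r)$, so the lemma gives $f_i(r)\sim f_{i-1}(r')$. The cop therefore moves to $f_{i-1}(r')$.

The index drops by one at each move, and $f_0$ is the identity. So the robber is caught within $k=n-1$ moves of the cop.

### If $|X_k|\ge2$, the robber wins

Write $X=X_k$ and $f=f_k$. The robber ensures that before each cop move, his position $r$ and the cop's position $c$ satisfy

$$r\in X\qquad\text{and}\qquad r\not\sim f(c).\tag{2}$$

This implies $r\ne c$, because $f(r)=r$. He can choose such a starting vertex: otherwise $f(c)$ would dominate every other vertex of $X$.

Suppose that (2) holds and the cop moves to $c'$. Then $f(c')\sim f(c)$, so $f(c')\ne r$. In particular $c'\ne r$, and the robber is not caught.

Since $f(c')$ does not dominate $r$ in $X$, some short path $P$ avoiding $f(c')$ leads from $r$ to a vertex $r'\in X$ with $r'\not\sim f(c')$. This path also avoids the cop. Indeed, if $c'\in P$, the lemma would give $f(c')\sim f(r')=r'$.

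The robber moves along $P$ to $r'$, which restores (2). He thus escapes forever, and the theorem is proved. ∎

## 4. Remarks

**Starting positions.** One may require the cop to win from every pair of starting positions. This gives the same class of graphs. A dismantlable graph is connected, because $u_i\sim v_i$ for each $i$, so the cop can first walk to the vertex of $X_k$.

**Recognition and capture time.** The deletions in Section 3 were arbitrary. Hence every maximal deletion sequence ends in a single vertex if the cop wins, and none does otherwise. Domination can be tested by breadth-first search, so we recover the polynomial recognition algorithm of [3, Corollary 1]. We also obtain a bound of $n-1$ cop moves for all speeds, when the cop chooses his starting vertex.

**Other movement rules.** The proof uses only three facts about the two families of allowed undirected paths. Both contain all one-vertex paths, both are closed under taking subpaths, and the cop's family is contained in the robber's. With domination defined by (D), the theorem therefore holds for any two such families. For example, it holds for graphs with positive real edge lengths and real speeds $0<s'\le s$.

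## References

1. A. Berarducci and B. Intrigila, On the cop number of a graph, *Adv. in Appl. Math.* 14 (1993), 389–403.
2. A. Bonato and G. MacGillivray, Characterizations and algorithms for generalized Cops and Robbers games, arXiv:1704.05655.
3. J. Chalopin, V. Chepoi, N. Nisse and Y. Vaxès, Cop and robber games when the robber can hide and ride, *SIAM J. Discrete Math.* 25 (2011), 333–359. Numbering and the description of the proof refer to arXiv:1001.4457.
4. J. Chalopin, V. Chepoi, P. Papasoglu and T. Pecatte, Cop and robber game and hyperbolicity, arXiv:1308.3987.
5. N. E. Clarke and R. J. Nowakowski, Cops, robber and traps, *Util. Math.* 60 (2001), 91–98.
6. F. Lehner, Cops, robbers, and infinite graphs, arXiv:1410.8412.
7. R. Nowakowski and P. Winkler, Vertex-to-vertex pursuit in a graph, *Discrete Math.* 43 (1983), 235–239.
8. D. Offner and K. Ojakian, Cop-win graphs: optimal strategies and corner rank, arXiv:1607.03471.
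9. A. Quilliot, *Problèmes de jeux, de point fixe, de connectivité et de représentation sur des graphes, des ensembles ordonnés et des hypergraphes*, Thèse d'État, Université Paris VI, 1983.
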